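# Effective very ampleness on normal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.**
Three times an ample divisor embeds an abelian surface,
and five times the canonical divisor embeds a canonical model.
No normal singularity, however bad, changes either number.
If $A$ and $N$ are Cartier, $A$ is ample, and $N$ and $N-K$ are nef,
then $2N+(k+2)A$ is $k$-very ample,
and neither coefficient can be lowered.

**Contents**

0. Introduction.
1. The Euler characteristics of curves.
2. The embedding theorem.
3. A proof of the embedding theorem.

**Notation**

| Symbol | Meaning |
|---|---|
| $\lceil\cdot\rceil$, $\lfloor\cdot\rfloor$ | rounding of the coefficients of a $\mathbb Q$-divisor |
| $\pi^*D$, $D\cdot D'$ | Mumford's pull-back and intersection number |
| $\mathcal O_D$ | $\mathcal O_Y/\mathcal O_Y(-D)$, for an effective Weil divisor $D$ |
| $h^i(D)$, $\chi(D)$ | $\dim H^i(Y,\mathcal O_Y(D))$, $\chi(\mathcal O_Y(D))$ |
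| $\sim$, $\equiv$ | linear and numerical equivalence |

## 0. Introduction

Let $Y$ be a normal projective surface over $\mathbb C$. Its singularities are arbitrary, and $K_Y$ need not be $\mathbb Q$-Cartier. A Cartier divisor $M$ *separates* a finite subscheme $Z$ if $H^0(M)\to H^0(\mathcal O_Z(M))$ is onto. It is *$k$-very ample* if it separates every $Z$ of length at most $k+1$. Thus $1$-very ample means very ample.

Adjoint divisors on $Y$ are free under conditions that do not depend on the singularities ([ELM], [KM]). For very ampleness, the extensions of Reider's theorem in [S2], [KM], [Lan], [E] and [LT] contain local invariants that can be arbitrarily large. This leaves open whether the classical bounds of Lefschetz and Bombieri [B] hold on all normal surfaces. Liu and Rollenske [LR2] recently proved Bombieri's bound for semi-log-canonical singularities. The next theorem answers the question for all normal singularities, and for embeddings of every order.

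**Theorem 1.** *Let $A$ be an ample Cartier divisor on $Y$, and let $N$ be a Cartier divisor such that $N$ and $N-K_Y$ are nef. Then $2N+(k+2)A$ is $k$-very ample for every $k\ge1$.*

In particular the following divisors are very ample:

- $3A$, if $-K_Y$ is nef;
- $5IK_Y$, if $IK_Y$ is an ample Cartier divisor for an integer $I>0$;
- $2K_Y+7A$, if $Y$ is Gorenstein.

Both coefficients in Theorem 1 are optimal.

**Proposition 2.**

1. *For every $k\ge1$ there are $Y,A,N$ as in Theorem 1 such that $2N+(k+1)A$ is not $k$-very ample.*
2. *For every integer $\tau\ge1$ there are $Y$ and $A$ such that $N=\tau A$ satisfies the hypotheses of Theorem 1, but $mA$ is not very ample for any $m\le2\tau$.*

*Remarks.* (1) On smooth surfaces the theorems of [R] and [BS] need only one copy of $K_Y$. By Proposition 2 (2), on normal surfaces no bound $cN+m_0A$ with constants $c<2$ and $m_0$ can hold. Castelnuovo–Mumford regularity [Laz, Example 1.8.22], combined with the freeness of $N+3A$ from [KM], gives very ampleness of $4N+10A$.

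(2) If $Y$ is log canonical, the very ampleness of $5IK_Y$ is contained in [LR2], which improved the bound $8I$ of [LR1]. Those papers also allow non-normal surfaces and a reduced boundary. We treat neither.

(3) We restrict to curves and use the duality argument of Catanese, Franciosi, Hulek and Reid [CFHR], as [LR1] and [LR2] do. That argument needs a bound for the genus of a subcurve $D$, and the adjunction formula for $D$ has correction terms at the singular points. Instead of estimating these terms, we apply a vanishing theorem to $D$ or to its residual curve. Passing to the generic member of a linear system ensures that one of the two lies in the fixed part.

Section 1 contains the estimates for $\chi(\mathcal O_D)$. Section 2 derives the corollaries of Theorem 1 and proves Proposition 2. Theorem 1 is proved in section 3.

## 1. The Euler characteristics of curves

### 1.1

Let $\pi:X\to Y$ be the minimal resolution and put $\Delta=\pi^*K_Y-K_X$. This is an effective exceptional $\mathbb Q$-divisor. We use the following facts.

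- *Vanishing* [S1, Theorem 5.1]. If $L$ is a nef $\mathbb Q$-divisor with $L^2>0$ on a normal projective surface $S$, then $H^i(S,K_S+\lceil L\rceil)=0$ for $i>0$.
- *Duality.* For a Weil divisor $D$, the sheaf $\mathcal O_Y(D)$ is Cohen–Macaulay, so $h^i(D)=h^{2-i}(K_Y-D)$.
- *Riemann–Roch.* For a Cartier divisor $D$, we have $\chi(D)=\chi(\mathcal O_Y)+\frac12D\cdot(D-K_Y)$.

The intersection number of a Cartier divisor with a Weil divisor is an integer.

### 1.2

Let $A$ and $N$ be as in Theorem 1.

**Definition.**
$$P=N-K_Y,\qquad H=N+A,\qquad a=A^2,\qquad s=A\cdot(N+P),\qquad h(j)=h^0(N+jA).$$

The number $a+s=A\cdot(A-K_Y)+2A\cdot N$ is positive and even. Hence
$$a+s\ge2.\tag{1}$$
If $A\cdot P=0$, then $P\equiv0$ by the Hodge index theorem, and so $K_Y$ is nef.

For $j\ge1$, the divisors $N+jA$ and $K_Y+jA$ have no higher cohomology. Therefore
$$h(j)=\chi(\mathcal O_Y)+\tfrac12(N+jA)\cdot(P+jA),\tag{2}$$
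$$h^0(K_Y+jA)=h(j)-\tfrac12N\cdot P-jA\cdot P\le h(j).\tag{3}$$

### 1.3

A point $y\in Y$ is *log terminal* if every coefficient of $\Delta$ over $y$ is less than $1$. Smooth points are included. A log terminal singularity is rational. Indeed, its fundamental cycle $W$ satisfies $2p_a(W)-2=W\cdot(W-\Delta)<0$, and [A2, Theorem 3] applies.

**Lemma 3** (cf. [ELM]). *Every base point of $|H|$ is log terminal.*

*Proof.* We have $K_X+\lceil\pi^*(A+P)\rceil=\pi^*H-\lfloor\Delta\rfloor$. By vanishing on $X$, every section of $\pi^*H$ on the scheme $\lfloor\Delta\rfloor$ extends to $X$. Suppose that $y$ is not log terminal. Then $\lfloor\Delta\rfloor$ has a component over $y$, and $\pi^*H$ is trivial near $\pi^{-1}(y)$. Extending a unit section gives a section of $H$ that does not vanish at $y$. ∎

### 1.4

**Lemma 4.** *If $K_Y$ is nef, then $\chi(\mathcal O_Y)\ge0$. If moreover $Y$ is singular, then $\chi(\mathcal O_Y)\ge1$.*

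*Proof.* We have $\chi(\mathcal O_Y)=\chi(\mathcal O_X)+\operatorname{length}R^1\pi_*\mathcal O_X$. This settles the case where $X$ is rational.

Suppose that $X$ is birationally ruled over a curve of genus $g\ge1$, with general fibre $f$. Then $\Delta\cdot f=\pi^*K_Y\cdot f+2>0$, so some exceptional curve $E$ dominates the base. Since $R^1\pi_*\mathcal O_X$ surjects onto $H^1(\mathcal O_E)$, we get $\chi(\mathcal O_Y)\ge(1-g)+g=1$.

Suppose that $\kappa(X)\ge0$. Then $\chi(\mathcal O_Y)\ge\chi(\mathcal O_X)\ge0$. Assume that $\chi(\mathcal O_Y)=0$. Then the singularities of $Y$ are rational, and the minimal model $X_0$ of $X$ has $\chi(\mathcal O_{X_0})=0$.

We claim that $X_0$ contains no rational curve. If $\kappa=0$, it is abelian or bielliptic, and the claim is clear. Otherwise $\kappa=1$ and $c_2(X_0)=0$, so every fibre of the elliptic fibration has smooth elliptic support. Let $g$ be the genus of the base and $m_i$ the multiplicities of the fibres. The canonical bundle formula gives $2g-2+\sum(1-1/m_i)>0$. A rational curve would cover the base with ramification indices divisible by the $m_i$, against the Hurwitz formula. This proves the claim.

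All $\pi$-exceptional curves are rational, so $X\to X_0$ factors through a morphism $\rho:Y\to X_0$. The divisor $R=K_Y-\rho^*K_{X_0}$ is effective, and its support is the union of the $\rho$-exceptional curves. If $R\ne0$, then $K_Y\cdot R=R^2<0$, a contradiction. So $\rho$ is an isomorphism and $Y$ is smooth. ∎

### 1.5

The next estimate treats curves of low degree. Its proof uses the hat transform of [CFHR].

**Proposition 5.** *Let $D>0$ be a Weil divisor with $A\cdot D\le2$. If $Y$ is log terminal at every point of $D$, then $\chi(\mathcal O_D(H))>0$.*

*Proof.* Let $\tilde D$ be the strict transform of $D$. Put $\hat D=\tilde D+W$, where $W$ is the smallest effective exceptional divisor such that $\hat D\cdot E\le0$ for every exceptional curve $E$. An exceptional curve not contained in $\hat D$ is disjoint from $\hat D$. So, by connectedness of the fibres, $W$ contains every exceptional curve over a point of $D$.

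If a local function vanishes along $D$, the exceptional part of its divisor satisfies the inequalities defining $W$. Hence $\pi_*\mathcal O_X(-\hat D)=\mathcal O_Y(-D)$. Over a rational singularity, a line bundle of nonnegative degree on all exceptional curves has no $R^1\pi_*$ [Li, Theorem 12.1]. Applying this to $\mathcal O_X$ and $\mathcal O_X(-\hat D)$ gives $\chi(\mathcal O_D)=\chi(\mathcal O_{\hat D})$.

Let $\Delta_0$ be the part of $\Delta$ lying over $D$, and put
$$t=A\cdot D,\qquad G=\hat D-\Delta_0,\qquad Q=\pi^*(N+P+A)-\Delta_0.$$
The coefficients of $\Delta_0$ are less than $1$, so $G$ is effective. Adjunction on $X$ gives
$$2\chi(\mathcal O_D(H))=(2\pi^*H-K_X-\hat D)\cdot\hat D=Q\cdot G+t-G^2.\tag{4}$$

We show that $Q$ is nef. On an exceptional curve $E$, its degree is $K_X\cdot E\ge0$ or $0$. Moreover,
$$Q=(K_X+\pi^*A)+2\pi^*P+(\Delta-\Delta_0).$$
So $Q$ is nef if $K_X+\pi^*A$ is nef.

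Otherwise $K_X+\pi^*A$ is negative on some $K_X$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, because $\pi$ contracts no such curve. Thus $X$ is $\mathbb P^2$ or a $\mathbb P^1$-bundle. If $\Delta_0=0$, then $Q$ is nef by its definition. If not, then $\Delta_0=cE$, where $E$ is the negative section and $c<1$. The cone of curves is spanned by $E$ and a fibre $f$, and $Q\cdot f\ge1-c>0$. So $Q$ is nef in all cases.

If $G^2\le0$, then (4) is positive. Suppose that $G^2>0$. Write $Q=\alpha G+Q'$ and $\pi^*A=\beta G+A'$, where $Q'$ and $A'$ lie in the negative definite space $G^\perp$. Then $\alpha,\beta\ge0$. Since $Q^2\ge0$ and $A^2>0$, the Cauchy–Schwarz inequality gives $Q'\cdot A'\le\alpha\beta G^2$. With (1) we obtain
$$2\le a+s=Q\cdot\pi^*A\le2\alpha\beta G^2=\frac{2t\,(Q\cdot G)}{G^2}.$$
Hence $Q\cdot G\ge G^2/t$.

For $t=1$, this shows that (4) is at least $1$. For $t=2$, it is at least $2-G^2/2$. By the Hodge index theorem, either $G^2<4$, or $G^2=4$ and $G\equiv2\pi^*A$. In the second case $Q\cdot G\ge4$, and (4) is again positive. ∎

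### 1.6

Fix an integer $\ell\ge2$, and put
$$B=N+\ell A,\qquad M=B+H=2N+(\ell+1)A.$$

**Definition.** For an effective Weil divisor $D$, let
$$\varphi(D)=\chi(\mathcal O_D(M))+\chi(\mathcal O_D)=M\cdot D+2\chi(\mathcal O_D).$$

This number depends only on the linear equivalence class of $D$.

**Proposition 6.** *Let $D$ be an effective Weil divisor.*

1. *We have*
$$\varphi(D)=(\ell-1)A\cdot D+2\chi(\mathcal O_D(H)).$$
*Moreover, $h^1(\mathcal O_D(N+jA))=h^0(D-jA-P)$ for $j\ge1$.*

2. *Suppose that $D+D'\sim B$ with $D'\ge0$. Put $\mathcal F=\mathcal O_Y(K_Y+A)/\mathcal O_Y(K_Y+A-D')$. Then*
$$\varphi(D)=(A+P)\cdot B+(\ell-3)A\cdot D'+2\chi(\mathcal F),$$
*and $h^1(\mathcal F)=h^0(D'-A)$.*

3. *If $D$ or $K_Y+D$ is Cartier, then $\varphi(D)=(M-K_Y-D)\cdot D$.*

*Proof.* Part 1 of the proposition begins with a consequence of $M=2H+(\ell-1)A$. For its second claim, vanishing gives $H^1(\mathcal O_D(N+jA))\cong H^2(N+jA-D)$. This space is dual to $H^0(D-jA-P)$.

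By duality,
$$\chi(\mathcal O_D)=\chi(\mathcal O_Y)-\chi(-D)=\chi(\mathcal O_Y)-\chi(K_Y+D).$$
Part 3 now follows from Riemann–Roch.

For part 2, twist $\mathcal F$ by the Cartier divisor $B-A$. This gives
$$\chi(K_Y+D)=\chi(K_Y+B-D')=\chi(K_Y+B)-\chi(\mathcal F)-(B-A)\cdot D'.$$
Since $\chi(K_Y+B)=\chi(-B)=\chi(\mathcal O_Y)+\frac12B\cdot(K_Y+B)$, we get
$$\varphi(D)=(M-K_Y-B)\cdot B+(2B-2A-M)\cdot D'+2\chi(\mathcal F).$$
This is the stated formula. Finally, $H^1(\mathcal F)\cong H^2(K_Y+A-D')$ is dual to $H^0(D'-A)$. ∎

## 2. The embedding theorem

### 2.1

With $\ell=k+1$, the theorem of section 0 reads as follows.

**Theorem 1.** *For every $\ell\ge2$, the divisor $M=2N+(\ell+1)A$ separates every finite subscheme of length at most $\ell$.*

We postpone the proof to section 3 and first give its consequences.

**Corollary 7.** *Let $Y$ be a normal projective surface, $A$ an ample Cartier divisor, and $k\ge1$.*

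1. *If $\tau\ge0$ is an integer and $\tau A-K_Y$ is nef, then $mA$ is $k$-very ample for all $m\ge2\tau+k+2$.*
2. *If $IK_Y$ is ample and Cartier for an integer $I>0$, then $mIK_Y$ is $k$-very ample for all $m\ge k+4$.*

*Proof.* For the first claim, take $N=\tau A$ and $\ell=m-2\tau-1$. The second claim is the case $A=IK_Y$, $\tau=1$. ∎

The nefness of $N$ can be dropped at the cost of four more copies of $A$.

**Corollary 8.** *Let $A$ be an ample Cartier divisor, and let $N$ be any Cartier divisor with $N-K_Y$ nef. Then $2N+(k+6)A$ is $k$-very ample for every $k\ge1$. In particular, $2K_Y+7A$ is very ample on every normal Gorenstein surface.*

*Proof.* If $Y=\mathbb P^2$, the divisor has degree at least $k$, so it is $k$-very ample. Otherwise $K_X+2\pi^*A$ is nef by the cone theorem. Since $\Delta\ge0$, the divisor $K_Y+2A$ is nef. Now apply Theorem 1 to $N+2A$. ∎

The plane shows that $k+6$ cannot be lowered.

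### 2.2

*Proof of Proposition 2.* For the first claim, let $Y$ be a product of two elliptic curves, let $A$ be the product principal polarization, and let $N=0$. On a factor, $(k+1)A$ has degree $k+1$ and a space of sections of dimension $k+1$. So it does not separate the zero scheme of a nonzero section on that curve.

For the second claim, put $j=\tau+1$ and $r=j^2+1$. On the blow-up of $\mathbb P^2$ at one point, let $\Gamma$ be the exceptional curve and $L$ the pull-back of a line. A general member of $|(j+1)L-j\Gamma|$ is a smooth rational curve of self-intersection $2j+1$, meeting $\Gamma$ in $j$ distinct points.

Blow up $j^2+2j+2$ distinct points of this curve away from $\Gamma$. On the resulting surface $X$, its strict transform $E$ has $E^2=-r$. Put
$$\tilde A=L+(j-1)\Gamma+E.$$
Then $\tilde A\cdot E=0$ and $\tilde A\cdot\Gamma=1$. The divisor $\tilde A$ has positive degree on every other irreducible curve, and $\tilde A^2>0$.

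By [A1], the curve $E$ contracts to a rational singular point $y$ of a normal projective surface $Y$, and $\tilde A=\pi^*A$ for a Cartier divisor $A$. This divisor is ample by the Nakai–Moishezon criterion. We have $\Delta=(1-2/r)E$ and $K_X+E\sim(j-2)L-(j-1)\Gamma$. Hence
$$\pi^*(\tau A-K_Y)\equiv L+j(j-1)\Gamma+(j-1+2/r)E.$$
This class has degree $0$ on $E$ and degree $2j/r$ on $\Gamma$, so it is nef.

Suppose that $mA$ is very ample. We have $\mathfrak m_y/\mathfrak m_y^2=H^0(\mathcal O_E(-E))=H^0(\mathbb P^1,\mathcal O(r))$, and $r\ge j-1$. So the sections of $m\tilde A-E$ take arbitrary values at the $j$ points of $E\cap\Gamma$. This divisor has degree $m-j$ on $\Gamma\cong\mathbb P^1$. Therefore $m-j+1\ge j$, that is, $m\ge2\tau+1$. ∎

For a given $\tau\ge2$, we do not determine whether the bound $2\tau+3$ for very ampleness can be replaced by $2\tau+1$ or $2\tau+2$.

## 3. A proof of the embedding theorem

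Suppose that Theorem 1 fails. Choose a subscheme $Z$ of minimal length that $M$ does not separate. Its length is at most $\ell$, and $H^1(\mathcal I_Z(M))\ne0$.

### 3.1

We need the following lemma over an extension of the ground field, so we recall its proof.

**Lemma 9** ([CFHR, Theorem 1.1]). *Let $\mathbb K\supset\mathbb C$ be a field. Let $C$ be an effective Cartier divisor on $Y_{\mathbb K}$ that contains $Z_{\mathbb K}$ and satisfies $H^1(M-C)=0$. Then there is a Weil divisor $D$ on $Y_{\mathbb K}$ with $0<D\le C$ and $\varphi(D)\le\ell$.*

*Proof.* The sheaf $\mathcal I_Z(M)/\mathcal O(M-C)$ on $C$ has nonzero $H^1$. By duality it has a nonzero map to $\omega_C$. Let $\mathcal G$ be the image. At the generic point of each component of $C$, it is a cyclic module over a discrete valuation ring. Let $D$ be the divisor whose coefficients are the lengths of these modules.

Neither $\mathcal G$ nor $\mathcal O_D$ has a nonzero subsheaf with finite support. Hence $D>0$, and the maps from $\mathcal I_Z(M)$ to $\mathcal G$ and to $\mathcal O_D(M)$ have the same kernel. So $\mathcal G$ embeds in $\mathcal O_D(M)$ with colength at most $\ell$. It also lies in $\mathcal Hom(\mathcal O_D,\omega_C)=\omega_D$, with finite colength. Therefore
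$$\chi(\mathcal O_D(M))-\ell\le\chi(\mathcal G)\le\chi(\omega_D)=-\chi(\mathcal O_D).\qquad∎$$

### 3.2

Put $V=H^0(\mathcal I_Z(B))$. If $V\ne0$, let $F$ be the fixed part of the linear system $|V|$.

**Lemma 10.** *If $V\ne0$, then some member of $|V|$ has a decomposition $D+D'$, with $D>0$ and $D'\ge0$, such that*

1. *$\varphi(D)\le\ell$, and*
2. *$D\le F$ or $D'\le F$.*

*Proof.* We have $H^1(M-B)=H^1(H)=0$. If $\dim V=1$, apply Lemma 9 to $C=F$.

Otherwise let $\mathbb K$ be the function field of the projective space $|V|$, and let $C\subset Y_{\mathbb K}$ be the generic member. Over the complement of the base locus, the universal divisor in $Y\times|V|$ is a projective bundle. Over the base locus, its divisorial part is $F\times|V|$. Hence $C=F_{\mathbb K}+\Gamma$ for a prime divisor $\Gamma$ of $Y_{\mathbb K}$. This holds even when $|V|$ is composed with a pencil.

Lemma 9 gives a divisor $D_1$ with $0<D_1\le C$ and $\varphi(D_1)\le\ell$. Every subdivisor of $F_{\mathbb K}$ is defined over $\mathbb C$. So we are done if $D_1\le F_{\mathbb K}$.

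Otherwise $D_1=C-D'_{\mathbb K}$ with $0\le D'\le F$. Take any $C_0\in|V|$ and put $D=C_0-D'$. Then $D$ is effective and $D_{\mathbb K}\sim D_1$. Hence $D>0$ and $\varphi(D)=\varphi(D_1)$. ∎

### 3.3

By (1) and (2),
$$h(\ell)-h(\ell-1)=(\ell-1)a+\tfrac12(a+s)\ge\ell,$$
with equality only if $a=s=1$. Also $\dim V\ge h(\ell)-\ell$, with equality only if $B$ separates $Z$. So one of the following two cases occurs.

**Case 1: $\dim V>h(\ell-1)$.**

In this case $V\ne0$. We claim that
$$h^0(F-A)=h^0(F-A-P)=0.\tag{5}$$
Otherwise $V\subset H^0(B-F)$ would embed in $H^0(N+(\ell-1)A)$ or in $H^0(K_Y+(\ell-1)A)$. By (3), both spaces have dimension at most $h(\ell-1)$, which proves the claim.

Take $D$ and $D'$ as in Lemma 10, and put $t=A\cdot D\ge1$.

*Case 1-1: $D\le F$.*

By (5) and Proposition 6 (1), we have $h^1(\mathcal O_D(H))=0$ and
$$\ell\ge\varphi(D)=(\ell-1)t+2h^0(\mathcal O_D(H)).$$
Thus $t\le2$ and $h^0(\mathcal O_D(H))=0$. So $D$ lies in the base locus of $|H|$, and by Lemma 3 all its points are log terminal. But $\chi(\mathcal O_D(H))=0$, which contradicts Proposition 5.

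*Case 1-2: $D'\le F$.*

By (5) and Proposition 6 (2), we have $h^1(\mathcal F)=0$ and
$$\ell\ge\varphi(D)=(A+P)\cdot B+(\ell-3)A\cdot D'+2h^0(\mathcal F).$$
By (1), $(A+P)\cdot B\ge\ell a+s\ge\ell+1$. This forces $\ell=2$, and the inequality becomes
$$2\ge\varphi(D)=t+P\cdot B+2h^0(\mathcal F).$$
Since $P\cdot B\ge2A\cdot P$, we get
$$P\equiv0,\qquad h^0(\mathcal F)=0,\qquad\varphi(D)=t\le2.$$
Proposition 6 (1) now gives $\chi(\mathcal O_D(H))=0$. So $Y$ is singular by Proposition 5. As $K_Y\equiv N$ is nef, Lemma 4 gives $\chi(\mathcal O_Y)\ge1$.

By (2) and (3), the space $H^0(K_Y+A)$ is nonzero. It equals $H^0(K_Y+A-D')$, because $h^0(\mathcal F)=0$. Multiplication by any rational function in $H^0(D')$ therefore preserves this finite-dimensional space, so every such function is constant. Thus $h^0(B-D)=h^0(D')=1$, and
$$h^0(\mathcal O_D(B))\ge h(2)-1=\chi(\mathcal O_Y)+2a+s-1\ge3.$$

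On the other hand, $\chi(\mathcal O_D(B))=\chi(\mathcal O_D(H))+t\le2$. So $h^1(\mathcal O_D(B))>0$. By Proposition 6 (1), the divisor $D-2A-P$ is linearly equivalent to an effective divisor. Its degree with respect to $A$ is $t-2a\le0$. Hence $D\sim2A+P$, that is, $K_Y+D\sim B$. Proposition 6 (3) gives
$$\varphi(D)=H\cdot2A=2(a+s)\ge4,$$
a contradiction.

**Case 2: $a=s=1$, and $B$ separates $Z$.**

Here $(A\cdot N,A\cdot P)$ is $(1,0)$ or $(0,1)$. In the first case $K_Y$ is nef, so $\chi(\mathcal O_Y)\ge0$ by Lemma 4. In the second case $A\cdot(K_Y+A)=0$, so $\chi(\mathcal O_Y)=h^0(K_Y+A)\ge0$. In both cases (2) gives $h(1)\ge1$.

Let $\sigma$ be a nonzero section of $H$, and let $C$ be its divisor. Since $B$ separates $Z$, the image of $H^0(M)$ in $\mathcal O_Z(M)$ contains $\sigma\cdot\mathcal O_Z(B)$. This is the kernel of the restriction to $Z\cap C$. Hence $M$ does not separate $Z\cap C$, and the minimality of $Z$ gives $Z\subset C$.

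As $H^1(M-C)=H^1(B)=0$, Lemma 9 gives a divisor $D$ with $0<D\le C$ and $\varphi(D)\le\ell$. By Proposition 6 (3),
$$\varphi(C)=(P+\ell A)\cdot(N+A)\ge\ell a+s=\ell+1,$$
so $D\ne C$. Since $A\cdot C=A\cdot N+1\le2$, it follows that $A\cdot D=A\cdot N=1$ and $P\equiv0$.

Proposition 6 (1) gives $\chi(\mathcal O_D(H))\le0$. By Proposition 5, some point of $D$ is not log terminal. By Lemma 3, $h^0(\mathcal O_D(H))>0$. Hence $h^0(D-A-P)=h^1(\mathcal O_D(H))>0$.

The divisor $D-A-P$ has degree $0$ with respect to $A$, so it is linearly trivial. Thus $K_Y+D\sim H$ and $D\equiv A$. Proposition 6 (3) gives
$$\varphi(D)=B\cdot A=\ell+1,$$
a contradiction. This completes the proof of Theorem 1. ∎
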